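\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Maximum shattering via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n,k,d)$ be the largest number of $d$-element subsets of $[n]$ shattered
by a family of at most $k$ sets. Alon, Sivashankar, and Zhu proved that
$f(n,k,d)=(1+o(1))c\binom nd$, where $c=\prod_{i\ge1}(1-2^{-i})$, whenever $d$
and $n-d$ tend to infinity and $2^d\le k\le(1+o(1))2^d$. We give a short,
self-contained proof, in which the factors of $c$ appear one at a time in the
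chain rule for the entropy of a random shattered set. The proof yields a single
explicit inequality, which also contains the bound of Das and M\'esz\'aros for
$k=2^d$. As an application of the method, we find the asymptotics of $f(n,k,d)$
when $n-d$ is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. We say that a family $\FF\subseteq 2^{[n]}$
\emph{shatters} $A\subseteq[n]$ if the intersections $F\cap A$ with $F\in\FF$
include all subsets of $A$. Classical results such as the Sauer--Perles--Shelah
lemma \cite{Sa,She} force a large family to shatter some sets. Here we are
concerned with how many sets a small family can shatter. Let $f(n,k,d)$ denote
the maximum, over all $\FF\subseteq2^{[n]}$ with $|\FF|\le k$, of the number of
$d$-sets shattered by $\FF$. Shattering even one $d$-set requires $k\ge2^d$, and
near this threshold the answer is governed by the constants
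\[
c_d=\prod_{i=1}^{d}\frac{1-2^{-i}}{1-2^{-d}}
\qquad\text{and}\qquad
c=\prod_{i=1}^{\infty}(1-2^{-i})\approx0.289 .
\]
Note that $c_d\ge c>0$, and that $c_d\to c$ since $(1-2^{-d})^d\to1$. The
threshold case was studied by Das and M\'esz\'aros.

\begin{thm}[\cite{DM}]\label{thm:DM}
If $n\ge d\ge1$, then $c_d\binom nd\le f(n,2^d,d)\le c_dn^d/d!$. The upper
bound is attained when $2^d-1$ divides $n$.
\end{thm}

The two bounds are asymptotically equal only when $n\gg d^2$. The main theorem
of Alon, Sivashankar, and Zhu covers far smaller $n$ and allows some slack
in $k$.

\begin{thm}[\cite{ASZ}]\label{thm:ASZ}
If $d\to\infty$, $n-d\to\infty$, and $2^d\le k\le(1+o(1))2^d$, then
$f(n,k,d)=(1+o(1))c\binom nd$.
\end{thm}

The proof in \cite{ASZ} has two stages. The first, following \cite{DM},
computes the Lagrangian of an auxiliary hypergraph by induction on $d$. It uses
either a maximizer of minimal support or Erd\H{o}s's degree majorization
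theorem, and in both cases it needs a separate inequality for
$\sum_ip_i(1-p_i)^{d-1}$ from \cite{Al,DM}. (In a parallel problem on matroids,
van der Pol, Walsh, and Wigal \cite{PWW} use Lagrange multipliers in place of
this inequality.) The second stage passes to general $n$ and $k$ through a
recursion for $f$ and the right-continuity of a limit of Lagrangians.

We replace both stages by one entropy computation, which needs no Lagrangian, no
optimization, and no induction on $d$ or $n$. Beyond the basic properties of
entropy, it uses only the Cauchy--Schwarz and Jensen inequalities. It gives the
following finite statement, from which both theorems can be read off.

\begin{thm}\label{thm:main}
Let $1\le m\le d\le n$ and $2^d\le k<2^d+2^{d-m}$ be integers, and put $s=n-d$.
Then
\[
c_d\;\le\;\frac{f(n,k,d)}{\binom nd}\;\le\;c_m\prod_{i=1}^{m}\frac{s+m}{s+i}.
\]
\end{thm}

The idea is to reveal a random shattered $d$-set one element at a time. When
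$i\le m$ elements are still hidden, the effective number of choices for the next
one, divided by $1-2^{-i}$, can only decrease from one step to the next.

Several ingredients come from earlier work. The construction for the lower bound
and the role of orthogonality are from \cite{DM,ASZ}, and restricting to a least
frequent pattern is an iterated form of the halving step in \cite{ASZ}. Studying
the successive conditional entropies of a randomly ordered edge of a hypergraph
is the method of Chao and Yu \cite{CY}, who call the normalized sequence the
\emph{ratio sequence}. Our contribution is the observation that, for shattered
sets, a comparison of consecutive terms of this sequence proves all of
Theorem~\ref{thm:ASZ} at once.

\subsection*{Outline}
Section~\ref{sec:lemma} contains the one lemma we need, and
Section~\ref{sec:proof} proves the three theorems above. In
Section~\ref{sec:final}, which is not needed for those proofs, we apply the same
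method to the case of bounded $n-d$.

\section{The Entropy of an Orthogonal Pair}\label{sec:lemma}

Logarithms are to base $2$, and $H$ denotes Shannon entropy. We use the chain
rule and the fact that a random variable with $r$ possible values has entropy at
most $\log r$, with equality if it is uniform (see \cite{AS}). The all-ones
vector is denoted by $\one$.

\begin{lem}\label{lem:orth}
Let $N\ge3$ and $v_1,\dots,v_n\in\{\pm1\}^N$. Let $X$ and $Y$ be identically
distributed random elements of $[n]$ such that $v_X$, $v_Y$, and $\one$ are
always pairwise orthogonal. Then
\[
H(Y\mid X)\le H(X)+\log\frac{N-2}{N-1}.
\]
\end{lem}

\begin{proof}
Let $p$ be the common distribution of $X$ and $Y$, and let $q$ be their joint
distribution. The symmetric matrix $A=\sum_xp(x)v_xv_x^{\mathsf T}$ has trace
$N$, and it has at most $N-1$ nonzero eigenvalues because $A\one=0$. By
Cauchy--Schwarz applied to these eigenvalues,
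\[
\sum_{x,y}p(x)p(y)\langle v_x,v_y\rangle^2=\tr(A^2)\ge\frac{N^2}{N-1}.
\]
As $\langle v_x,v_y\rangle^2\le N^2$, the weights $p(x)p(y)$ of the
nonorthogonal pairs sum to at least $1/(N-1)$. None of these pairs lies in the
support $S$ of $q$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\begin{split}
H(Y\mid X)-H(Y)&=\sum_{(x,y)\in S}q(x,y)\log\frac{p(x)p(y)}{q(x,y)}\\
&\le\log\sum_{(x,y)\in S}p(x)p(y)\le\log\Bigl(1-\frac1{N-1}\Bigr).
\end{split}
\end{equation}
Since $H(Y)=H(X)$, the lemma follows.
\end{proof}

The trace estimate above is Welch's \cite{We}. For exchangeable $X$ and $Y$, the
lemma is also a special case of the entropic Tur\'an theorem of Chao and Yu
\cite{CY}.

\section{Counting Shattered Sets}\label{sec:proof}

We first explain why Theorem~\ref{thm:main} suffices.

\begin{proof}[Proof of Theorem~\ref{thm:ASZ}]
Fix $m$. Eventually $d\ge m$ and $k<(1+2^{-m})2^d$, so Theorem~\ref{thm:main}
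applies, and the product in its upper bound tends to $1$ as $s\to\infty$. Hence
$c\le f(n,k,d)/\binom nd\le c_m+o(1)$. Now let $m\to\infty$.
\end{proof}

The bounds in Theorem~\ref{thm:DM} are the case $m=d$ of
Theorem~\ref{thm:main}. Its equality statement is checked at the end of this
section.

\subsection{Proof of the upper bound}\label{sec:upper}

Represent an extremal family by a $\pm1$ matrix with at most $k$ rows, one for
each member, and with columns indexed by $[n]$. A set of $d$ columns is
shattered when all $2^d$ sign patterns occur on it. Since $k\ge2^d$ and
$n\ge d$, there is at least one such set.

Let $(X_1,\dots,X_d)$ be a uniformly random ordering of a uniformly random
shattered $d$-set, and put
\[
h_i=H(X_i\mid X_{i+1},\dots,X_d).
\]
By the chain rule, and because $X_i$ differs from $X_{i+1},\dots,X_d$, we have
\begin{equation}\label{eq:chain}
d!\,f(n,k,d)=\prod_{i=1}^d2^{h_i}
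\qquad\text{and}\qquad
2^{h_i}\le s+i .
\end{equation}
We claim that for $2\le i\le m$,
\begin{equation}\label{eq:step}
\frac{2^{h_{i-1}}}{1-2^{-(i-1)}}\le\frac{2^{h_i}}{1-2^{-i}} .
\end{equation}

To see this, condition on a value $t$ of the tuple $T=(X_{i+1},\dots,X_d)$,
which is empty if $i=d$. Choose a least frequent sign pattern on these $d-i$
columns, and let $R$ be the set of rows having that pattern. Then $R$ depends
only on $t$, and
\[
|R|\le k/2^{d-i}<2^i+2^{i-m}\le2^i+1 .
\]
Since $\{X_1,\dots,X_d\}$ is shattered, all $2^i$ patterns on the columns
$X_1,\dots,X_i$ occur among the rows in $R$. So $|R|=2^i$, and each of these
patterns occurs exactly once. In particular, after restriction to $R$, the
columns $X_i$ and $X_{i-1}$ are orthogonal to each other and to $\one$. By
symmetry, $X_i$ and $X_{i-1}$ have the same distribution given $T=t$. Thus
Lemma~\ref{lem:orth}, with $N=2^i$, shows that
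\[
H(X_{i-1}\mid X_i,\,T=t)\le H(X_i\mid T=t)+\log\frac{2^i-2}{2^i-1}.
\]
Averaging over $t$ gives $h_{i-1}\le h_i+\log\frac{2^i-2}{2^i-1}$, which is
\eqref{eq:step}.

By \eqref{eq:step} and the bound $2^{h_m}\le s+m$, we have
$2^{h_i}\le\frac{1-2^{-i}}{1-2^{-m}}(s+m)$ for all $i\le m$. Substituting this
into \eqref{eq:chain}, and using $2^{h_i}\le s+i$ for $i>m$, we obtain
\[
d!\,f(n,k,d)\le c_m(s+m)^m\prod_{i=m+1}^d(s+i).
\]
Dividing by $d!\binom nd=\prod_{i=1}^d(s+i)$ completes the proof. \qed

\subsection{Proof of the lower bound}\label{sec:lower}

Given $w_1,\dots,w_n\in\F_2^d$, let $\FF$ consist of the sets
$\{j\in[n]:u\cdot w_j=1\}$ for $u\in\F_2^d$, so that $|\FF|\le2^d\le k$. A
$d$-set $A$ is shattered exactly when the map $u\mapsto(u\cdot w_j)_{j\in A}$ is
onto $\F_2^A$, that is, when the vectors $w_j$ with $j\in A$ form a basis. If
the $w_j$ are independent uniformly random nonzero vectors, this has probability
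\[
\prod_{i=1}^{d}\frac{2^d-2^{d-i}}{2^d-1}=c_d .
\]
Some choice of the vectors therefore shatters at least $c_d\binom nd$ sets of
size $d$. \qed

\medskip
If $2^d-1$ divides $n$, we may instead use every nonzero vector equally often.
Then exactly $c_dn^d$ tuples in $[n]^d$ index a basis, so $\FF$ shatters
$c_dn^d/d!$ sets of size $d$. This is the equality statement in
Theorem~\ref{thm:DM}.

\section{Concluding Remarks}\label{sec:final}

\subsection{Sets with small complement}

It is remarked in \cite{ASZ} that for fixed $s=n-d$ the ratio
$f(n,2^d,d)/\binom nd$ stays above a constant larger than $c$. Applying our
argument to the complement of a shattered set gives a dual form of
Theorem~\ref{thm:DM}, which identifies the limit as $c_s$.

\begin{prop}\label{prop:dual}
If $d,s\ge1$ and $n=d+s$, then $c_s\binom ns\le f(n,2^d,d)\le c_sn^s/s!$.
\end{prop}

\begin{proof}
We identify subsets of $[n]$ with vectors in $\F_2^n$. As in
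Section~\ref{sec:lower}, there are $w_1,\dots,w_n\in\F_2^s$ such that at least
$c_s\binom ns$ of the $s$-subsets of $[n]$ index a basis. The family
$\{z\in\F_2^n:\sum_jz_jw_j=0\}$ has size $2^d$ and shatters the complement of
each of these subsets. This proves the lower bound.

For the upper bound, take an extremal family $\FF$. It has exactly $2^d$
members, no two of which agree on a shattered $d$-set. Let $(X_1,\dots,X_s)$ be
a uniformly random ordering of the complement of a uniformly random shattered
$d$-set, and now put $h_i=H(X_i\mid X_{i+1},\dots,X_s)$. Since
$s!\,f(n,2^d,d)=\prod_{i=1}^s2^{h_i}$ and $2^{h_s}\le n$, it is enough to prove
\eqref{eq:step} for $2\le i\le s$.

Condition on the values of $X_{i+1},\dots,X_s$ and delete these coordinates.
This turns $\FF$ into a set $C$ of $2^d$ distinct points in a cube of dimension
$d+i$. Write $C_x$ for the image of $C$ under flipping coordinate $x$. No two
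points of $C$ agree outside $\{X_{i-1},X_i\}$, so $C$, $C_{X_{i-1}}$, and
$C_{X_i}$ are always pairwise disjoint. Let $p$ be the common conditional
distribution of $X_{i-1}$ and $X_i$. The function $g=\sum_xp(x)\one_{C_x}$ has
sum $|C|$ and is supported on the $(2^i-1)|C|$ points outside $C$. By
Cauchy--Schwarz,
\[
\sum_{x,y}p(x)p(y)\,|C_x\cap C_y|=\sum_zg(z)^2\ge\frac{|C|}{2^i-1}.
\]
Hence the pairs $(x,y)$ with $C_x\cap C_y\ne\emptyset$ have total weight at
least $1/(2^i-1)$, and none of them is a possible value of $(X_i,X_{i-1})$. So
\eqref{eq:jensen} holds for this pair with $N=2^i$, and averaging over the
conditioning gives \eqref{eq:step}.
\end{proof}

\subsection{Removing the growth assumptions}

We can now give the asymptotics near the threshold $k=2^d$ for all $d$.

\begin{cor}
If $n\to\infty$, $1\le d<n$, and $2^d\le k\le(1+o(1))2^d$, then
\[
f(n,k,d)=(1+o(1))\,c_{\min(d,\,n-d)}\binom nd .
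\]
\end{cor}

\begin{proof}
Passing to subsequences, we may assume that each of $d$ and $s=n-d$ is constant
or tends to infinity. If both tend to infinity, apply Theorem~\ref{thm:ASZ}. If
$d$ is constant, then eventually $k=2^d$, and Theorem~\ref{thm:DM} applies.

Suppose that $s$ is constant. The lower bound follows from
Proposition~\ref{prop:dual}. For the upper bound, fix $m\ge1$, so that
eventually $d\ge m$ and $k<2^d+2^{d-m}$. On any $d-m$ columns, a least frequent
pattern occupies at most $2^m$ rows, so these columns lie in at most
$f(m+s,2^m,m)$ shattered $d$-sets. Double counting and
Proposition~\ref{prop:dual} give
\[
\frac{f(n,k,d)}{\binom nd}\le\frac{f(m+s,2^m,m)}{\binom{m+s}{m}}
\le c_s\prod_{i=1}^s\frac{m+s}{m+i},
\]
and the right-hand side tends to $c_s$ as $m\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al}
N.~Alon, \emph{Erasure list-decodable codes and Tur\'an hypercube problems},
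Finite Fields Appl. \textbf{100} (2024).

\bibitem{ASZ}
N.~Alon, V.~Sivashankar, and D.~G. Zhu, \emph{Maximum shattering},
J. Combin. Des. \textbf{33} (2025), 456--470; arXiv:2409.12945.

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley,
2016.

\bibitem{CY}
T.-W. Chao and H.-H.~H. Yu, \emph{When entropy meets Tur\'an: new proofs and
hypergraph Tur\'an results}, arXiv:2412.08075.

\bibitem{DM}
S.~Das and T.~M\'esz\'aros, \emph{Small arrays of maximum coverage},
J. Combin. Des. \textbf{26} (2018), 487--504.

\bibitem{PWW}
J.~van der Pol, Z.~Walsh, and M.~C. Wigal, \emph{Tur\'an densities for matroid
basis hypergraphs}, arXiv:2502.03673.

\bibitem{Sa}
N.~Sauer, \emph{On the density of families of sets},
J. Combin. Theory Ser. A \textbf{13} (1972), 145--147.

\bibitem{She}
S.~Shelah, \emph{A combinatorial problem; stability and order for models and
theories in infinitary languages}, Pacific J. Math. \textbf{41} (1972),
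247--261.

\bibitem{We}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of signals},
IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
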